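\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\intr}{\int_{\R^d}}
\newcommand{\intor}{\iint_{\om\times\R^d}}

\title[A short existence proof for a barotropic BGK model]
{A short existence proof for a BGK model relaxing to the barotropic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Choi and Hwang [Nonlinear Anal., 238, (2024), 113414] that Bouchut's BGK model for barotropic gases has global weak solutions satisfying the kinetic entropy inequality. The proof needs no Lipschitz estimate for the equilibrium function, no fixed point theorem, and none of the classical velocity averaging lemmas. Approximate solutions are defined explicitly by a time delay, and their moments are compact because the equilibria depend continuously on finitely many parameters. One argument covers every $\gamma\in(1,\frac{d+2}d]$, on the torus and in the whole space. We also show that the $L^p$ bound in the original statement holds for the $p$-th powers of the norms, and can fail for the norms themselves.
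\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kinetic models of BGK type \cite{BGK54} replace collisions by relaxation towards an equilibrium having the same conserved moments as the distribution function. The choice of equilibrium decides which fluid equations appear in the hydrodynamic limit. This paper concerns the model designed by Bouchut \cite{B99} for barotropic gases:
\begin{equation}\label{BGK}
\pa_t f+v\cdot\nabla_x f=M[f]-f,\qquad f(x,v,0)=f_0(x,v),
\end{equation}
where $f=f(x,v,t)\ge0$, $v\in\R^d$, and $x$ lies in $\om=\R^d$ or $\om=\T^d=\R^d/\mathbb Z^d$. The model depends on an exponent $\gamma\in(1,\frac{d+2}d]$ through the constants
\[
n=\frac2{\gamma-1}-d,\qquad p=1+\frac2n,\qquad
c=\Big(\frac{2\gamma}{\gamma-1}\Big)^{-\frac1{\gamma-1}}\frac{\Gamma(\frac\gamma{\gamma-1})}{\pi^{d/2}\,\Gamma(\frac n2+1)}.
\]
The end point $\gamma=\frac{d+2}d$ corresponds to $n=0$ and $p=\infty$. We write $B_L$ for the closed ball of radius $L$ about the origin of $\R^d$, and $c_d=1/|B_1|$.

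Let $U=(\rho,m)\in[0,\infty)\times\R^d$. If $\rho=0$, set $M_U=0$. Otherwise set $u=m/\rho$ and
\begin{equation}\label{Maxwellian}
M_U(v)=\begin{cases}
\mathbf 1_{|v-u|\le r},\quad r=(c_d\rho)^{1/d},&\text{if } n=0,\\[2mm]
c\,\big(r^2-|v-u|^2\big)_+^{n/2},\quad r=\big(\frac{2\gamma}{\gamma-1}\rho^{\gamma-1}\big)^{1/2},\quad&\text{if } n>0.
\end{cases}
\end{equation}
The macroscopic fields of $f$ and the equilibrium function in \eqref{BGK} are
\[
U_f=(\rho_f,\rho_fu_f)=\intr(1,v)f\,dv,\qquad M[f]=M_{U_f}.
\]
The kinetic entropy of the model is
\[
H(f,v)=\begin{cases}
\frac12|v|^2f&\text{if } n=0,\\[1mm]
\frac12|v|^2f+\frac\kappa2f^p,\quad \kappa=(p\,c^{2/n})^{-1},\quad&\text{if } n>0,
\end{cases}
\]
and we abbreviate $\cH(f)=\intor H(f,v)\,dxdv$.

For a one-dimensional system of this type, Berthelin and Bouchut \cite{BB00} obtained solutions of finite energy from a Schauder-type fixed point theorem and velocity averaging \cite{GLPS88}. Existence in all dimensions is due to Choi and Hwang \cite{CH24}, for $\gamma\in(1,3]$ if $d=1$ and $\gamma\in(1,\frac{d+4}{d+2}]\cup\{\frac{d+2}d\}$ if $d\ge2$. Koo and Song \cite{KS} then reached all $\gamma\in(1,\frac{d+2}d]$ in the whole space, with a much shorter proof of the Lipschitz estimate for $M$ on which \cite{CH24} rests. Both papers follow the scheme used by Perthame \cite{Per89} for the classical BGK equation: regularize the equilibrium, solve by Picard iteration, and remove the regularization with an averaging lemma. Our purpose is to show that the theorem has a direct proof by elementary integration theory.

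\subsection{Formal relation to the barotropic Euler system}
If the right hand side of \eqref{BGK} is divided by a small relaxation time, one expects $f$ to approach $M[f]$. Integrating \eqref{BGK} against $(1,v)$ and replacing $f$ by $M[f]$ formally gives
\[
\pa_t\rho+\nabla_x\cdot(\rho u)=0,\qquad \pa_t(\rho u)+\nabla_x\cdot(\rho u\otimes u)+C\nabla_x\rho^\gamma=0
\]
for a constant $C>0$. Berthelin and Vasseur \cite{BV05} studied this limit, up to the appearance of shocks, for solutions that satisfy the kinetic entropy inequality. This is why that inequality is part of the existence theorem.

\subsection{Main result}
We use the notion of solution of \cite{CH24}.

\begin{definition}\label{def_weak}
A function $f\in L^\infty(0,T;L^1_+\cap L^p(\om\times\R^d))$ is a weak solution to \eqref{BGK} if
\begin{multline}\label{weak}
-\intor f_0\,\varphi(\cdot,\cdot,0)\,dxdv-\int_0^T\!\!\intor f\,(\pa_t\varphi+v\cdot\nabla_x\varphi)\,dxdvdt\\
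=\int_0^T\!\!\intor(M[f]-f)\,\varphi\,dxdvdt
\end{multline}
whenever $\varphi\in C^1_c(\om\times\R^d\times[0,T])$ vanishes at $t=T$.
\end{definition}

\begin{theorem}\label{main_thm}
Let $d\ge1$, $\gamma\in(1,\frac{d+2}d]$, $\om\in\{\R^d,\T^d\}$, and $T>0$. Let
\[
f_0\in L^1_+\cap L^p(\om\times\R^d),\qquad |v|^2f_0\in L^1(\om\times\R^d).
\]
Then \eqref{BGK} has a weak solution $f$ with $\cH(f),\cH(M[f])\in L^\infty(0,T)$. For every $t\in[0,T]$ it satisfies $\|f(t)\|_{L^1}=\|f_0\|_{L^1}$, the bound
\begin{equation}\label{bounds}
\begin{cases}
\|f(t)\|_{L^\infty}\le\max\{1,\|f_0\|_{L^\infty}\}&\text{if } n=0,\\[1mm]
\|f(t)\|_{L^p}^p\le\|f_0\|_{L^p}^p+\||v|^2f_0\|_{L^1}\quad&\text{if } n>0,
\end{cases}
\end{equation}
and the kinetic entropy inequality
\begin{equation}\label{kin_ineq}
\cH(f(t))+\int_0^t\!\!\intor\big(H(f,v)-H(M[f],v)\big)\,dxdvds\le\cH(f_0).
\end{equation}
\end{theorem}

\subsection{Remarks}
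We compare this with \cite[Theorem 1.1]{CH24}, as stated in the arXiv version.
\begin{itemize}
\item[(i)] Our hypotheses are weaker. Besides restricting $\gamma$, \cite{CH24} requires $\om=\T^d$ when $n>0$, and $|x|^2f_0\in L^1$ when $n=0$. These restrictions were first removed in \cite{KS}. Our contribution is the proof.

\item[(ii)] For $n=0$, our bounds imply the estimate $\|f(t)\|_{L^1\cap L^\infty}\le\|f_0\|_{L^1\cap L^\infty}+1$ of \cite{CH24}. As in that paper, $\|f_0\|_{L^\infty}$ may be arbitrary. This needs care: Koo and Song observed that the minimization principle $\int H(M[f],v)\,dv\le\int H(f,v)\,dv$ can fail at the end point, and they therefore assume $f_0\le1$ (in the present normalization). Lemma \ref{lem_min} contains a substitute valid for all bounded $f$.

\item[(iii)] For $n>0$, the estimate in \cite{CH24} is written as
\begin{equation}\label{CH_bound}
\sup_{0\le t\le T}\|f(t)\|_{L^1\cap L^p}\le\|f_0\|_{L^1\cap L^p}+\||v|^2f_0\|_{L^1}.
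\end{equation}
The weighted $L^p$ norms in \cite[Section 3.1.1]{CH24} are defined without the $p$-th root. If \eqref{CH_bound} is read in the same way, it follows at once from Theorem \ref{main_thm}. With the usual norms it still follows when $\|f_0\|_{L^p}+\||v|^2f_0\|_{L^1}\ge1$, since $a^p+b\le(a+b)^p$ for $a,b\ge0$ with $a+b\ge1$. For small data, however, the statement with the usual norms is false (Proposition \ref{prop_counter}). This is the reason for the powers in \eqref{bounds}.
\end{itemize}

\subsection{Main difficulties and strategy of the proof}
The proofs in \cite{CH24,KS} have three substantial parts. We replace each by a shorter argument.

\emph{Approximate solutions.} Picard iteration requires a Lipschitz estimate for $M$, which in turn forces a modification of $M$ near vacuum and at large fields. We leave $M$ and $f_0$ unchanged and evaluate $M[f]$ at the earlier time $t-\e$. Duhamel's formula then defines the approximate solution on one interval of length $\e$ after another. This is Tonelli's device \cite{T28}, familiar from the proof of Peano's theorem.

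\emph{Compactness.} The classical averaging lemmas allow general source terms. Ours is, at each point $(y,s)$, a member of the $(d+1)$-parameter family $M_U$. The density and momentum of the particles emitted from $(y,s)$ form an integrable function of $(x,t)$ that depends continuously on $U$. Hence, apart from the contribution of $f_0$ and a small error, the macroscopic fields are superpositions of translates of elements of a fixed compact subset of $L^1$. Such superpositions are compact in $L^1_{loc}$ by the Kolmogorov--Riesz theorem. No Fourier analysis, weak compactness, or tightness in $x$ is needed.

\emph{The entropy inequality.} The dissipation in \eqref{kin_ineq} is a difference of two terms, so passing to the limit in it is delicate; see \cite[Section 5]{KS}. We do not take this limit. Once the solution is known, \eqref{kin_ineq} follows from convexity along characteristics.

The change of variables in our compactness argument is the one behind dispersion estimates for free transport \cite{BD85}. The principle that transport converts control in $v$ into control in $x$ is also well known \cite{GS02,LY04,L06,AS11}. What we use is that the equilibrium function supplies this control in $v$ for free. Fixed point constructions based on compactness appear in \cite{BB00} and, for a related model, in \cite{CKT}.

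\subsection{Organization of the paper}
Section \ref{sec_eq} proves the two facts about $M$ that we need, and Section \ref{sec_comp} proves the compactness lemma. Theorem \ref{main_thm} is proved in Section \ref{sec_proof}. Appendix \ref{app} gives the counterexample mentioned in remark (iii) and is not used in the proof.

\section{Continuity and entropy of the equilibrium function}\label{sec_eq}

\begin{lemma}\label{lem_cont}
The map $U\mapsto M_U$ is continuous from $[0,\infty)\times\R^d$ to $L^1(\R^d)$. There is $\theta=\theta(d,\gamma)\in(0,1)$ such that, for $\rho>0$,
\begin{equation}\label{moments}
\intr(1,v,|v|^2)M_U\,dv=\big(\rho,\ \rho u,\ \rho(|u|^2+\theta r^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
Polar coordinates and the Beta integral give
\[
\int_{B_1}(1-|w|^2)^{n/2}\,dw=\frac{\pi^{d/2}\,\Gamma(\frac n2+1)}{\Gamma(\frac{n+d}2+1)}.
\]
Since $\frac{n+d}2=\frac1{\gamma-1}$, both cases of \eqref{Maxwellian} can therefore be written as
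\begin{equation}\label{profile}
M_U(v)=\frac\rho{r^d}\,\chi\Big(\frac{v-u}r\Big),
\end{equation}
where $\chi$ is the probability density on $B_1$ proportional to $(1-|w|^2)^{n/2}$. As $\chi$ is even, \eqref{moments} holds with $\theta=\int|w|^2\chi\,dw$. Continuity where $\rho>0$ follows from the continuity of translations and dilations in $L^1$. Continuity where $\rho=0$ follows from $\|M_U\|_{L^1}=\rho$.
\end{proof}

When $A=1$, the next lemma is Bouchut's minimization principle \cite{B99}. We include the standard convexity argument (compare \cite[Section 2]{CKT}).

\begin{lemma}\label{lem_min}
Let $\phi=\phi(v)\ge0$ satisfy $\intr(\phi+H(\phi,v))\,dv<\infty$. If $n>0$, put $A=1$. If $n=0$, assume $\phi\le\Lambda$ for some $\Lambda\ge1$ and put $A=\Lambda^{2/d}$. Then
\[
\intr H(M[\phi],v)\,dv\le A\intr H(\phi,v)\,dv.
\]
\end{lemma}

\begin{proof}
Write $M=M[\phi]$, with parameters $\rho,u,r$. We may assume $\rho>0$. Since $\phi-M$ has zero mass and momentum,
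\begin{equation}\label{shift}
\intr|v|^2(\phi-M)\,dv=\intr\big(|v-u|^2-r^2\big)(\phi-M)\,dv.
\end{equation}
The last integrand is nonnegative for $|v-u|>r$, where $M=0$.

$\bullet$ Case $n>0$: For $|v-u|\le r$ we have $r^2-|v-u|^2=\kappa pM^{p-1}$. Hence, by \eqref{shift} and convexity,
\begin{equation}\label{bregman}
\intr\big(H(\phi,v)-H(M,v)\big)\,dv\ge\frac\kappa2\intr\big(\phi^p-M^p-pM^{p-1}(\phi-M)\big)\,dv\ge0.
\end{equation}

$\bullet$ Case $n=0$: If $\Lambda=1$, the last integrand in \eqref{shift} is nonnegative for $|v-u|\le r$ as well, and the claim follows. In general, apply this to $\phi/\Lambda$, whose parameters are $\rho/\Lambda$, $u$, and $\Lambda^{-1/d}r$. By \eqref{moments} we get $\rho(|u|^2+A^{-1}\theta r^2)\le\intr|v|^2\phi\,dv$. Multiplying by $A\ge1$ gives the claim.
\end{proof}

\section{Compactness of the macroscopic fields}\label{sec_comp}

Let $Q=\om\times\R^d\times(0,T)$. We work with Borel representatives and regard functions on $\T^d$ as periodic functions on $\R^d$. Macroscopic fields are measured by $|(\rho,m)|=|\rho|+|m|$, and are set to zero on the null sets where the integrals defining them diverge. For $g\in L^1(Q)$ define
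\[
Sg(x,v,t)=\int_0^te^{-(t-s)}g\big(x-(t-s)v,v,s\big)\,ds.
\]
By Fubini's theorem,
\begin{equation}\label{S_bound}
\|U_{Sg}\|_{L^1(\om\times(0,T))}\le\|(1+|v|)g\|_{L^1(Q)}.
\end{equation}

We recall the Kolmogorov--Riesz theorem \cite[Theorem 4.26]{Br11}: if $(V_k)$ is bounded in $L^1(\R^N)$ and $\sup_k\|V_k(\cdot+h)-V_k\|_{L^1}\to0$ as $h\to0$, then $(V_k)$ is relatively compact in $L^1(E)$ for every $E\subset\R^N$ of finite measure.

\begin{lemma}\label{lem_comp}
Let $g_k(x,v,t)=M_{W_k(x,t)}(v)$ for Borel maps $W_k:\om\times(0,T)\to[0,\infty)\times\R^d$, and suppose that $\|(1+|v|^2)g_k\|_{L^1(Q)}\le C_0$ for all $k$. Then $(U_{Sg_k})$ is relatively compact in $L^1(K\times(0,T))$ for every compact $K\subset\om$.
\end{lemma}

\begin{proof}
For $R\ge1$ let
\[
\cM_R=\{M_{(\rho,\rho u)}:\ \rho\ge0,\ |u|+r\le R\},
\]
with $r=r(\rho)$ as in \eqref{Maxwellian}. The parameters $(\rho,u)$ range over a compact set, so $\cM_R$ is compact in $L^1(\R^d)$ by Lemma \ref{lem_cont}. It contains $0$, and its elements vanish outside $B_R$. Let $g_k^R(x,\cdot,t)$ equal $g_k(x,\cdot,t)$ if the latter belongs to $\cM_R$, and $0$ otherwise.

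$\bullet$ Large velocities: If $M_U\notin\cM_R$, then $\rho>0$ and $|u|+r>R\ge1$, so \eqref{moments} gives
\[
\intr(1+|v|)M_U\,dv\le2\rho(|u|+r)\le\frac2R\,\rho(|u|+r)^2\le\frac4{\theta R}\intr|v|^2M_U\,dv.
\]
By \eqref{S_bound}, $\|U_{Sg_k}-U_{Sg_k^R}\|_{L^1}\le4C_0/(\theta R)$ for all $k$. It is thus enough to prove that $(U_{Sg_k^R})_k$ is relatively compact in $L^1(B_L\times(0,T))$ for fixed $R$ and $L$.

$\bullet$ Bounded velocities: For $\phi=\phi(v)$ define a function on $\R^d\times\R$ by
\[
P\phi(x,t)=\mathbf 1_{t>0}\,\frac{e^{-t}}{t^d}\,\Big(1,\frac xt\Big)\,\phi\Big(\frac xt\Big).
\]
The map $P$ is linear and $\|P\phi\|_{L^1(\R^{d+1})}=\intr(1+|v|)|\phi|\,dv$. Hence $P\cM_R$ is compact in $L^1(\R^{d+1})$. Translations are continuous uniformly on compact subsets of $L^1$, so
\[
\omega(h):=\sup_{\phi\in\cM_R}\|P\phi(\cdot+h)-P\phi\|_{L^1}\to0\qquad\text{as } h\to0 \text{ in }\R^{d+1}.
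\]
Let $B=B_{L+RT}$ and define, on all of $\R^{d+1}$,
\[
V_k(x,t)=\int_0^T\!\!\int_B P\big[g_k^R(y,\cdot,s)\big](x-y,t-s)\,dyds.
\]
Then $V_k=U_{Sg_k^R}$ on $B_L\times(0,T)$. Indeed, substitute $y=x-(t-s)v$ in the velocity integral defining $U_{Sg_k^R}$, and note that $|x|\le L$ and $|v|\le R$ imply $y\in B$. By Fubini's theorem,
\[
\|V_k\|_{L^1}\le T|B|\sup_{\phi\in\cM_R}\|P\phi\|_{L^1},\qquad
\|V_k(\cdot+h)-V_k\|_{L^1}\le T|B|\,\omega(h).
\]
The Kolmogorov--Riesz theorem finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}\label{sec_proof}

If $n>0$, let $A=1$. If $n=0$, let $\Lambda=\max\{1,\|f_0\|_{L^\infty}\}$ and $A=\Lambda^{2/d}$. Put
\[
\fin(x,v,t)=e^{-t}f_0(x-tv,v).
\]

\subsection{The linear equation}
Call a function $g=g(x,v,t)\ge0$ \emph{admissible} on $(0,\tau)$ if, for a.e.\ $t\in(0,\tau)$,
\begin{equation}\label{adm}
\|g(t)\|_{L^1}\le\|f_0\|_{L^1},\qquad \cH(g(t))\le Ae^{(A-1)t}\cH(f_0),\qquad g(t)\le1\ \text{ if } n=0.
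\end{equation}

\begin{lemma}\label{lem_lin}
Let $g$ be admissible on $(0,\tau)$ and let $f=\fin+Sg$. Then, for every $t\in[0,\tau]$,
\begin{equation}\label{lin_bounds}
\|f(t)\|_{L^1}\le\|f_0\|_{L^1},\qquad \cH(f(t))\le e^{(A-1)t}\cH(f_0),\qquad f(t)\le\Lambda\ \text{ if } n=0,
\end{equation}
and
\begin{equation}\label{lin_ent}
\cH(f(t))+\int_0^t\cH(f(s))\,ds\le\cH(f_0)+\int_0^t\cH(g(s))\,ds.
\end{equation}
If $\tau=T$, then \eqref{weak} holds with $g$ in place of $M[f]$.
\end{lemma}

\begin{proof}
The maps $(x,v)\mapsto(x+tv,v)$ preserve measure. Thus, for a.e.\ $(x,v)$, the function $b(t)=g(x+tv,v,t)$ is integrable, and $a(t)=f(x+tv,v,t)$ satisfies
\begin{equation}\label{char}
e^ta(t)=f_0(x,v)+\int_0^te^sb(s)\,ds.
\end{equation}
This gives the first and third bounds in \eqref{lin_bounds}. It also shows that $a$ is absolutely continuous with $a'=b-a$. Multiplying this equation by $\varphi(x+tv,v,t)$ and integrating gives the weak formulation. Since $H(\cdot,v)$ is convex and $C^1$ on $[0,\infty)$,
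\[
\frac d{dt}H(a,v)=\pa_aH(a,v)\,(b-a)\le H(b,v)-H(a,v).
\]
Integrating in time and then in $(x,v)$ yields \eqref{lin_ent}. If we first multiply by $e^t$, we get instead
\[
e^t\cH(f(t))\le\cH(f_0)+\int_0^te^s\cH(g(s))\,ds\le\Big(1+\int_0^tAe^{As}\,ds\Big)\cH(f_0)=e^{At}\cH(f_0).\qedhere
\]
\end{proof}

\subsection{The delayed equation}
For $k\ge1$ and $\e=T/k$, define $f_k$ and $g_k$ by
\[
f_k=\fin+Sg_k,\qquad g_k=M_{W_k},\qquad
W_k(x,t)=\begin{cases}0&\text{for } 0<t\le\e,\\ U_{f_k}(x,t-\e)&\text{for }\e<t\le T.\end{cases}
\]
This is an explicit recursion. On $(0,\e]$, the function $g_k=0$ is admissible. Suppose that $g_k$ is known and admissible up to time $j\e$, where $j<k$. Then $f_k$ is known on $[0,j\e]$ and satisfies \eqref{lin_bounds} there. This determines $g_k$ up to time $(j+1)\e$. By Lemmas \ref{lem_cont} and \ref{lem_min}, the bounds \eqref{lin_bounds} for $f_k(t-\e)$ imply \eqref{adm} for $g_k(t)=M[f_k(t-\e)]$. By induction, $g_k$ is admissible on $(0,T)$.

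\subsection{Passage to the limit}
Below, $K$ is an arbitrary compact subset of $\om$, and subsequences are not relabeled. By \eqref{adm}, Lemma \ref{lem_comp} applies to $(g_k)$. Since $U_{f_k}=U_{\fin}+U_{Sg_k}$, a diagonal argument gives a subsequence and a map $U:\om\times(0,T)\to[0,\infty)\times\R^d$ such that
\[
U_{f_k}\to U\quad\text{in } L^1(K\times(0,T))\text{ for every } K.
\]
By the continuity of translations in $L^1$, also $W_k\to U$ in this sense, and a.e.\ after a further extraction. Put
\[
g=M_U.
\]
By Lemma \ref{lem_cont}, $\intr|g_k-g|\,dv\to0$ for a.e.\ $(x,t)$. This integral is at most $|W_k|+|U|$, which converges in $L^1(K\times(0,T))$. The generalized dominated convergence theorem therefore gives
\begin{equation}\label{g_conv}
g_k\to g\quad\text{in } L^1(K\times\R^d\times(0,T))\text{ for every } K.
\end{equation}
Along a subsequence $g_k\to g$ a.e.\ in $Q$, so $g$ is admissible on $(0,T)$ by Fatou's lemma.

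Now define $f=\fin+Sg$, so that $f_k-f=S(g_k-g)$. Let $R\ge1$, and let $K'$ be the set of points at distance at most $RT$ from $K$. Treating $|v|\le R$ and $|v|>R$ separately, we find as in \eqref{S_bound} that
\[
\|U_{f_k}-U_f\|_{L^1(K\times(0,T))}\le2R\,\|g_k-g\|_{L^1(K'\times\R^d\times(0,T))}+\frac2R\,\||v|^2(g_k+g)\|_{L^1(Q)}.
\]
Let $k\to\infty$ using \eqref{g_conv}, and then $R\to\infty$ using \eqref{adm}. We obtain $U=U_f$, that is,
\[
g=M[f]\quad\text{a.e.\ in } Q.
\]
By Lemma \ref{lem_lin}, $f$ is a weak solution to \eqref{BGK}. Both $\cH(f)$ and $\cH(M[f])$ lie in $L^\infty(0,T)$ by \eqref{lin_bounds} and \eqref{adm}, so \eqref{lin_ent} is the kinetic entropy inequality \eqref{kin_ineq}.

\subsection{Bounds on the solution}
Integrating \eqref{char} in $(x,v)$ and using $\|g(s)\|_{L^1}=\|f(s)\|_{L^1}$ for a.e.\ $s$, we see that $z(t)=e^t\|f(t)\|_{L^1}$ solves $z(t)=\|f_0\|_{L^1}+\int_0^tz\,ds$. Hence $\|f(t)\|_{L^1}=\|f_0\|_{L^1}$.

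For $n=0$, \eqref{bounds} is contained in \eqref{lin_bounds}. For $n>0$, \eqref{lin_bounds} gives $\cH(f(t))\le\cH(f_0)$, so
\[
\|f(t)\|_{L^p}^p\le\|f_0\|_{L^p}^p+\kappa^{-1}\||v|^2f_0\|_{L^1}.
\]
It remains to check that $\kappa\ge1$. Let $\beta=\frac\gamma{\gamma-1}=\frac{n+d}2+1$. The classical inequality $\Gamma'(s)/\Gamma(s)\le\log s$ gives $\Gamma(\beta)\le\beta^{d/2}\,\Gamma(\frac n2+1)$. Therefore $c\le(2\beta)^{-n/2}(2\pi)^{-d/2}$, and
\[
\kappa^{-1}=p\,c^{2/n}\le\frac{n+2}{n(n+d+2)}\,(2\pi)^{-d/n}\le\frac1n\,e^{-1/n}<1.
\]
Theorem \ref{main_thm} is proved. \qed

\appendix

\section{The $L^p$ bound without powers}\label{app}

With the usual norms, whether $L^1\cap L^p$ carries their sum or their maximum, \eqref{CH_bound} implies
\begin{equation}\label{false}
\sup_{0\le t\le T}\|f(t)\|_{L^p}\le\|f_0\|_{L^1}+\|f_0\|_{L^p}+\||v|^2f_0\|_{L^1}.
\end{equation}
We show that no construction can achieve this for all data.

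\begin{proposition}\label{prop_counter}
Let $n>0$ and $\om=\T^d$. Let $f_0=\delta F$, where $F\in L^1_+\cap L^p$, $|v|^2F\in L^1$, and $\|F\|_{L^1}=1$. For every sufficiently small $\delta>0$ there is $T>0$ such that no weak solution satisfies both \eqref{kin_ineq} and \eqref{false}.
\end{proposition}

\begin{proof}
Suppose that $f$ satisfies both. The positive constants $C_i$ below depend only on $d$, $\gamma$, and $F$. In \eqref{weak}, take $\varphi=\psi(t)\zeta(v/R)$ with a cutoff function $\zeta$ and let $R\to\infty$. This shows that $\|f(t)\|_{L^1}=\delta$ for a.e.\ $t$, so $\int_{\T^d}\rho_f^\gamma\,dx\ge\delta^\gamma$ by Jensen's inequality.

By \eqref{profile}, $\intr M[f]^p\,dv=C_1\rho_f^\gamma$. Inserting Young's inequality $pM^{p-1}\phi\le\frac{p-1}2M^p+2^{p-1}\phi^p$ into \eqref{bregman}, we get
\[
\intr\big(H(f,v)-H(M[f],v)\big)\,dv\ge C_2\,\rho_f^\gamma-C_3\intr f^p\,dv.
\]
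The right hand side of \eqref{false} is a constant multiple of $\delta$. Thus \eqref{kin_ineq} at $t=T$ yields
\[
T\,\big(C_2\delta^\gamma-C_4\delta^p\big)\le\cH(f_0).
\]
Since $\gamma=1+\frac2{n+d}<p$, the bracket is positive for small $\delta$, and the inequality fails for large $T$.
\end{proof}

\end{document}
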